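\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\LG}{{}^LG}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Av}{\mathrm{Av}}
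\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[Kloosterman sheaves for all generic representations]{Kloosterman sheaves and Bessel functions\\ for all generic representations of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a finite field, with almost simple derived subgroup. Cass, Gu and Zelingher identified the Bessel values of generic principal series at minuscule parabolics with Frobenius traces on Kloosterman sheaves. We attach a Kloosterman $\LG$-local system to every irreducible generic representation, cuspidal ones included, and express its traces in every representation of $\LG$ through the Bessel function. The trace for a minuscule coweight is a single normalized Bessel value, and we prove that no other noncentral coweight has this property. For the Heisenberg parabolic, which exists in every type, Bessel values and Kloosterman traces are Fourier transforms of each other.
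\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generic representation of a finite group of Lie type has a distinguished matrix coefficient, whose values are exponential sums. Let $\F$ be a field with $q$ elements and characteristic $p$. Let $G/\F$ be a connected reductive group with center $Z$ and absolutely almost simple derived subgroup. Choose a Borel subgroup $B=TU$ over $\F$ and a Frobenius-stable pinning, and let $\phi\colon U\to\Ga$ be the sum of the simple root coordinates. Fix a nontrivial character $\psi$ of $\F$. An irreducible representation $\tau$ of $G(\F)$ is \emph{generic} if it has a vector $v\ne0$ on which $U(\F)$ acts by $\psi\circ\phi$. Its \emph{Bessel function} is $\J_\tau(g)=\langle\tau(g)v,v\rangle/\langle v,v\rangle$. This function is supported on the double cosets $Uz\dot w_PU$, where $P$ is a standard parabolic with Levi factor $L$, where $z\in Z(L)(\F)$, and where $\dot w_P$ is the Tits lift of $w_P=w_0^Lw_0$.

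For $\GL_n$, Zelingher \cite{Zel}, extending work of Curtis--Shinoda \cite{CS}, expressed the values at maximal parabolics through exotic Kloosterman sheaves. For general $G$, Cass--Gu--Zelingher \cite[Theorem 1.1]{CGZ} proved that $\J_\tau(z\dot w_P)$ is a normalized Frobenius trace on a Kloosterman sheaf of Heinloth--Ng\^o--Yun \cite{HNY}, provided that $\tau$ is a principal series representation and $P$ is minuscule. They raise the problem of removing these two hypotheses. We remove the first. We show that the identity fails without the second, and we give identities that replace it.

To state the results, fix $\Ql\cong\mathbb C$ with $\ell\neq p$, and write $\LG=\hat G\rtimes\langle\sigma\rangle$, where $\sigma$ is the pinned automorphism given by Frobenius. Let $\theta$ be the highest root and $h^\vee$ the dual Coxeter number. Fix an $\F$-isomorphism $u_{-\theta}\colon\Ga\to U_{-\theta}$. Section \ref{sec:prelim} attaches to these data a commutative extension $A$ of $\pi_1(G)$ by $Z$. It also attaches to each minuscule cocharacter $\mu$ an element $n_\mu\in A$ and a constant $\epsilon_\mu$. If $u_{-\theta}$ is normalized as in \cite{CGZ}, then $\epsilon_\mu=1$.

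\begin{theorem}\label{main}
Let $\tau$ be any irreducible generic representation of $G(\F)$, and let $\xi$ be a finite order character of $A(\F)$ extending its central character. There is an $\LG$-local system $\Kl(\tau,\xi)$ on $\Gm/\F$, pure of weight zero, such that the following hold for all $a\in\F^\times$.
\begin{enumerate}
\item If $\mu$ is a minuscule cocharacter defined over $\F$, with parabolic $P$ and $d=\dim G/P$, then
\[
\Kl^\mu(\tau,\xi;a)=\overline{\xi(n_\mu)}\,(-1)^dq^{d/2}\,\J_\tau\big(\mu(\epsilon_\mu a)\dot w_P\big).
\]
\item For the quasi-minuscule cocharacter $\theta^\vee$,
\[
\Kl^{\theta^\vee}(\tau,\xi;a)=q^{h^\vee-2}\sum_{y\in\F^\times}\psi(ay)\,\J_\tau\big(u_{-\theta}(y)\big).
\]
\end{enumerate}
\end{theorem}

Here $\Kl^V(\tau,\xi;x)$ is the trace of Frobenius at a closed point $x$ in a representation $V$ of $\LG$, and the superscript $\mu$ stands for the representation $V_\mu$ of highest weight $\mu$. Over $\overline\F$, the local systems associated with $\Kl(\tau,\xi)$ are the sheaves of \cite{HNY} for the Deligne--Lusztig parameter of $\tau$. Their Frobenius structure is in general exotic. Changing $\xi$ only twists it by $Z(\hat G)$.

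For principal series, part (1) is the formula of \cite{CGZ}, up to the constant twist $\overline{\xi(n_\mu)}$. Part (2) applies to all groups, including those of types $G_2$, $F_4$, $E_8$, ${}^2A_{2n}$, ${}^3D_4$ and ${}^2E_6$, which have no rational minuscule coweight. Outside type A, Fourier inversion gives every Bessel value at the Heisenberg parabolic, which is maximal and not minuscule; see \eqref{inverse}. There is no restriction on $p$ or $q$.

Both formulas come from one identity. In \eqref{hecke} we define an explicit operator $\sT_{V,x}$ on functions on $G(\F)$, depending only on $V$, $x$ and $\xi$.

\begin{theorem}\label{eigen}
For every representation $V$ of $\LG$ and every closed point $x$ of $\Gm$,
\begin{equation}\label{eq:eigen}
\sT_{V,x}\J_\tau=\Kl^V(\tau,\xi;x)\,\J_\tau .
\end{equation}
If $Z$ is a torus, these equations characterize $\J_\tau$ among the $(U(\F),\psi\circ\phi)$-bi-equivariant functions with the same central character and value $1$ at the identity.
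\end{theorem}

Thus the Kloosterman traces determine the Bessel values at all parabolics. Beyond the two cases of Theorem \ref{main} they do so only through the linear system \eqref{eq:eigen}, and we do not obtain a closed formula. The next theorem shows that no formula of the shape of Theorem \ref{main}(1) is available there, even at a single point.

\begin{theorem}\label{sharp}
Let $\mu$ be a dominant cocharacter defined over $\F$. Let $a\in\F^\times$, let $g\in(B\dot wB)(\F)$, and let $|c|=1$. Suppose that
\[
\Kl^\mu(\tau,1;a)=c\,q^{l(w)/2}\J_\tau(g)
\]
for every generic $\tau$ with trivial central character, where $l$ is the length function. Then $\mu$ is minuscule or central, and $w=w_P$ for the parabolic $P$ of $\mu$.
\end{theorem}

The proof in \cite{CGZ}, following Lam--Templier \cite{LT}, compares a geometric crystal with a Hecke correspondence. We instead regard $\J_\tau$ as an automorphic form on $\mathbb P^1$, with the simple supercuspidal level of Gross--Reeder \cite{GR} at $\infty$. Averaging the eigensheaf of \cite{HNY} at $0$ gives an irreducible eigensheaf which descends to $\F$, even when the original one does not. Its eigenvalue descends with it.

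Several ingredients are borrowed. Sections \ref{sec:bun} and \ref{sec:hk} adapt the construction of \cite{HNY}. The use of Weil forms of induced character sheaves follows Braverman--Kazhdan \cite{BK}; see \cite{BD} for the bi-Whittaker setting. The cleanness argument in Section \ref{sec:complex} is from \cite{BBM}. Lemma \ref{scalar} uses Drinfeld's device of the regular representation (see \cite{LZ}) and is close to the appendix of Jakob--Yun \cite{JY}. The quasi-minuscule Schubert variety is studied in \cite[\S5]{HNY}, and Kloosterman sheaves are written as Fourier transforms in \cite{Yun}. The point of Theorem \ref{main}(2) is that the function being transformed is the Bessel function.

\section{Preliminaries on reductive groups}\label{sec:prelim}

Put $k=\overline\F$ and let $F$ be the Frobenius. Roots and cocharacters are those of $G_k$, and \emph{rational} means fixed by $F$. Let $W$ be the Weyl group, $2\rho$ the sum of the positive roots, and $B_-=TU_-$ the opposite Borel subgroup. Let $\Omega=\pi_1(G)$ be the quotient of $X_*(T)$ by the coroot lattice. Write $X=\Gm\subset\mathbb P^1$, with coordinate $t$. Sheaves over $\F$ are Weil sheaves.

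Let $I^+\subset G(k[[t^{-1}]])$ be the preimage of $U$. For $g\in I^+$ write $g\equiv g(\infty)(1+Yt^{-1})$ modulo $t^{-2}$, and set
\[
\phi(g)=\phi(g(\infty))+Y_{-\theta},
\]
where $Y_{-\theta}$ is the coordinate of $Y$ along $u_{-\theta}$. That coordinate is $U$-invariant, so $\phi\colon I^+\to\Ga$ is a homomorphism. Let $A$ be the group of elements $\lambda(t)n$, with $\lambda\in X_*(T)$ and $n\in N_G(T)(k)$, which normalize $I^+$ and preserve $\phi$. Put $A(\F)=A^F$. The kernel of the map $A\to\Omega$ given by the class of $\lambda$ is $Z(k)$.

Each class in $\Omega$ has a unique dominant representative $\mu$ which is minuscule or central. Let $P$ be the standard parabolic whose Levi factor $L$ is the centralizer of $\mu$. If $\mu$ is minuscule, the simple root $\alpha_i$ outside $L$ satisfies $w_P^{-1}\alpha_i=-\theta$. We define $\epsilon_\mu\in k^\times$ by
$\dot w_P^{-1}u_{\alpha_i}(y)\dot w_P=u_{-\theta}(-\epsilon_\mu y)$.
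If $\mu$ is central, put $\epsilon_\mu=1$. In both cases set
\[
n_\mu=\mu(-\epsilon_\mu t)\,\dot w_P .
\]

\begin{lemma}\label{A}
Each $n_\mu$ lies in $A$, and $A$ is commutative.
\end{lemma}

\begin{proof}
Rescaling $u_{-\theta}$ amounts to rescaling $t$. We may therefore assume that all the data come from a Chevalley group over $\mathbb Z$, and check the assertions over $\mathbb C$. Let $e=\sum_\alpha e_\alpha+t^{-1}e_{-\theta}$, where $\alpha$ runs over the simple roots. Conjugation by $n_\mu$ permutes the simple affine root groups. A Tits lift which sends one simple root to another respects their pinning \cite[9.3.5]{Spr}. Together with the choice of $\epsilon_\mu$, this gives
$\mathrm{Ad}(n_\mu)e=\sum_\alpha e_\alpha+ct^{-1}e_{-\theta}$ for some constant $c$.

By Kostant \cite{Kos}, some invariant polynomial takes the value $y$ at $\sum_\alpha e_\alpha+ye_{-\theta}$, and this element is regular semisimple for $y\ne0$. The first fact gives $c=1$, so $n_\mu\in A$. The second shows that all the $n_\mu$ lie in one torus, the centralizer of $e$. They generate $A$ together with the center.
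\end{proof}

\begin{lemma}\label{embed}
There is an embedding $G\to G'$ of reductive groups over $\F$, with the same derived subgroup, such that $Z(G')$ is a torus and $A'\to\Omega'$ has an $F$-equivariant homomorphic section.
\end{lemma}

\begin{proof}
After replacing $G$ by $(G\times T)/Z$, we may assume that $Z$ is a torus. As $Z(k)$ is divisible, there is a retraction $A\to Z(k)$. It commutes with some $F^m$, since $\Omega$ is finitely generated. It therefore induces an $F$-equivariant map $A\to S(k)$, where $S=\mathrm{Res}_{\F_{q^m}/\F}Z$, extending the diagonal embedding of $Z$.

Put $G'=(G\times S)/Z$. We have obtained an equivariant retraction of $A\cdot S(k)\subset A'$ onto $S(k)$. The quotient $A'/A\cdot S(k)=X_*(S/Z)$ is free. The extensions of the retraction to $A'$ thus form a torsor under the torus $\mathrm{Hom}(X_*(S/Z),S)$. By Lang's theorem one of them is equivariant, and its kernel gives the section.
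\end{proof}

\section{Generic representations and Bessel functions}

We abbreviate $\psi\circ\phi$ to $\psi\phi$. Since the Gelfand--Graev representation is multiplicity free, the $\J_\tau$ form a basis of the space of $(U(\F),\psi\phi)$-bi-equivariant functions, and
\begin{equation}\label{basic}
\J_\tau(g)=\frac1{|U(\F)|}\sum_{u\in U(\F)}\psi\phi(u)\,\Tr\,\tau(u^{-1}g),\qquad \sum_g|\J_\tau(g)|^2=\frac{|G(\F)|}{\dim\tau}.
\end{equation}
Let $\tau_\chi$ be the generic constituent of $\mathrm{Ind}_{B_-(\F)}^{G(\F)}\chi$. For $\tau=\tau_\chi$, one may replace $\Tr\,\tau$ in \eqref{basic} by the function $v_\chi$ which equals $\chi(b)\psi\phi(u)$ at $bu\in B_-U$ and vanishes elsewhere \cite[\S4]{CGZ}.

\subsection{Hecke operators}
Let $\Gr$ be the affine Grassmannian for a local parameter $s$, and let $\Gr_\mu$ be the orbit of $\mu(s)$. The geometric Satake equivalence \cite{MV}, \cite[\S5]{Zhu} attaches to $V\in\Rep(\LG)$ a perverse sheaf $\cS_V$ of weight zero on $\Gr/\F$. For rational dominant $\mu$, we normalize $V_\mu$ so that $\cS_{V_\mu}$ restricts to $\Ql[d](d/2)$ on $\Gr_\mu$, where $d=\langle2\rho,\mu\rangle$.

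Let $x\in X$ be a closed point of degree $m$, with local field $K_x$. Let $f_{V,x}$ be the trace function of $\cS_V$ on $\Gr(\F_{q^m})=G(K_x)/G(\cO_x)$, multiplied by $(-1)^{(m-1)\langle2\rho,\lambda\rangle}$ on each $\Gr_\lambda$. This is the usual Satake function of $V$ for the square root $(-\sqrt q)^m$ of $q^m$.

Let $\Gamma_x$ be the group of $\gamma\in G(\F(t))$ which are regular on $\mathbb A^1\setminus\{x\}$ and lie in $AI^+$ at $\infty$. It has the character $\Psi(ng)=\xi(n)\psi\phi(g)$, where $n\in A$ and $g\in I^+$. For a function $\J$ on $G(\F)$ which transforms on the right under $Z(\F)U(\F)$ by $\Psi$, put
\begin{equation}\label{hecke}
(\sT_{V,x}\J)(g)=\sum_{\gamma\in\Gamma_x/Z(\F)U(\F)}f_{V,x}(\gamma)\,\overline{\Psi(\gamma)}\,\J\big(g\,\gamma(0)\big).
\end{equation}
The sum is finite, because $\Gamma_x\cap G(\cO_x)=Z(\F)U(\F)$. We now evaluate it in two cases.

\subsection{Minuscule coweights}
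Fix $a\in\F^\times$ and put $s=t-a$. Let $\mu$ be rational and dominant, and let $\mu_0$ be the minuscule or central element of its class, with parabolic $P$. Let $Y_\mu$ be the variety of loops $\gamma\in n_{\mu_0}I^+$ which are regular on $\mathbb A^1\setminus\{a\}$ and map to $\overline\Gr_\mu$ at $a$. It contains
\[
\gamma_a=\mu_0\big(\epsilon_{\mu_0}(a-t)\big)\dot w_P=\mu_0(1-a/t)\,n_{\mu_0},
\]
and $U\times U$ acts on it by left and right multiplication.

\begin{lemma}\label{orbit}
The variety $Y_\mu$ is affine, and it is a $U$-torsor over an open subset of $\overline\Gr_\mu$. If some $\gamma\in Y_\mu$ has $\gamma(0)\in B\dot wB$ with $l(w)\ge\langle2\rho,\mu\rangle$, then $\mu=\mu_0$ and $Y_\mu=U\gamma_aU$.
\end{lemma}

\begin{proof}
The loops in $n_{\mu_0}I^+$ which are regular on $\mathbb A^1\setminus\{a\}$ form the coset $\gamma_aG[s^{-1}]_1U$. Here $G[s^{-1}]_1$ is the kernel of evaluation at $\infty$. It is ind-affine and embeds in $\Gr$ as the open cell. This proves the first assertion, and shows that $Y_\mu$ is irreducible of dimension $\dim U+\langle2\rho,\mu\rangle$.

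The orbit of $\gamma$ maps onto $U\gamma(0)U$, which has dimension $\dim U+l(w)$. So the orbit is dense. It is also closed, being an orbit of a unipotent group on an affine variety. Hence $Y_\mu=U\gamma_aU$. This maps into $\Gr_{\mu_0}$, so $\mu=\mu_0$.
\end{proof}

\begin{proposition}\label{min}
If $\mu$ is rational and minuscule, then $(\sT_{V_\mu,a}\J_\tau)(1)$ is the right side of Theorem \ref{main}(1).
\end{proposition}

\begin{proof}
We have $l(w_P)=\langle2\rho,\mu\rangle=d$, so $Y_\mu=U\gamma_aU$. The stabilizer of $\gamma_a$ is isomorphic to $U\cap L$, which is connected. Thus \eqref{hecke} has $q^d$ terms, indexed by $U(\F)\gamma_aU(\F)/U(\F)$, and they are all equal. Finally, $f_{V_\mu,a}(\gamma_a)=(-1)^dq^{-d/2}$ and $\Psi(\gamma_a)=\xi(n_\mu)$.
\end{proof}

\subsection{The quasi-minuscule coweight}

\begin{proposition}\label{qmin}
The number $(\sT_{V_{\theta^\vee},a}\J_\tau)(1)$ is the right side of Theorem \ref{main}(2).
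\end{proposition}

\begin{proof}
Put $e=\langle\rho,\theta^\vee\rangle=h^\vee-1$, and let $P$ be the Heisenberg parabolic, the normalizer of $U_\theta$. The variety $G/P$ of conjugates of $U_\theta$ has dimension $2e-1$. Its Schubert cells are the $U$-orbits of the groups $U_\beta$, for $\beta$ a long root. The cell of $U_\beta$ has dimension
$l_\beta=\#\{\alpha>0:\langle\alpha,\beta^\vee\rangle<0\}$.
This is $e-\langle\rho,\beta^\vee\rangle$ for $\beta>0$, and it is at least $e$ for $\beta<0$. Let $b_j$ be the number of rational long roots with $l_\beta=j$. Then $b_{e-1}$ counts the rational long simple roots.

We recall two facts about $\overline\Gr_{\theta^\vee}=\Gr_{\theta^\vee}\cup\{1\}$ from \cite[\S\S7--8]{NP}. First, its intersection with $G[s^{-1}]_1$ is the cone over $G/P$ formed by the loops $gu_\theta(c/s)g^{-1}$. Second, the stalk of its intersection complex at the vertex is the primitive cohomology of $G/P$. Hence $q^ef_{V_{\theta^\vee},a}$ is $1$ away from the vertex, and at the vertex it is
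\begin{equation}\label{vertex}
\sum_{j=0}^{e-1}(b_j-b_{j-1})q^j,\qquad b_{-1}=0.
\end{equation}

The sum \eqref{hecke} runs over the $\F$-points of this cone. At $g=1$ its summand is invariant under conjugation by $U(\F)$. After multiplication by $q^e$, the cell of a rational long root $\beta$ therefore contributes
\[
q^{l_\beta}\sum_{c\in\F^\times}\overline{\Psi(u_\beta(c/s))}\,\J_\tau\big(u_\beta(-c/a)\big),
\]
where $u_\beta$ is defined over $\F$. The value $\Psi(u_\beta(c/s))$ is $\psi(c)$ for $\beta=-\theta$ and is $1$ otherwise.

If $\beta>0$, the sum over $c$ is $-1$ for $\beta$ simple and $q-1$ otherwise. The positive roots thus contribute
\[
(q-1)\sum_{j=0}^{e-1}b_jq^j-b_{e-1}q^e,
\]
which cancels \eqref{vertex} exactly.

If $\beta<0$ and $\beta\neq-\theta$, then $-\beta$ is not dominant. So there is a simple root $\alpha$ for which $s_\beta\alpha$ is positive and not simple, and the same holds for the conjugates of $\alpha$ under $F$. Let $U'$ be generated by their root groups, and let $n\in G(\F)$ lift $s_\beta$. Then $\psi\phi$ is nontrivial on $U'(\F)$ and trivial on $nU'(\F)n^{-1}$, which forces $\J_\tau(n)=0$. Each $u_\beta(-c/a)$ lies in $U(\F)nU(\F)$ for such an $n$. Hence these roots contribute nothing.

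The remaining root $-\theta$ contributes $q^{2e-1}\sum_c\psi(-c)\J_\tau(u_{-\theta}(-c/a))$. Substitute $y=-c/a$ and divide by $q^e$.
\end{proof}

\section{Bessel complexes}\label{sec:complex}

In this section $Z$ is a torus, and $N=\dim U$. By \cite[Theorem 10.7]{DL}, generic representations correspond bijectively to geometric conjugacy classes of pairs $(T',\vartheta)$, where $T'$ is a maximal torus over $\F$ and $\vartheta$ is a character of $T'(\F)$. The representation attached to a class is
\[
\tau=\sum_{(T',\vartheta)}\pm\frac{R_{T'}^\vartheta}{\langle R_{T'}^\vartheta,R_{T'}^\vartheta\rangle}.
\]
The sum is over the $G(\F)$-orbits in the class, and the signs make the degrees positive. It follows that $\tau$ is the only generic constituent of each of these $R_{T'}^\vartheta$, with multiplicity $\pm1$. It also follows that $\dim\tau$ is a weighted average of numbers $|G(\F)|_{p'}/|T'(\F)|$, so that
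\begin{equation}\label{dim}
\dim\tau=q^N(1+O(q^{-1})).
\end{equation}
Fix one pair $(T',\vartheta)$ for $\tau$. Conjugating $T'_k$ to $T_k$ turns $\vartheta$ into a Kummer sheaf $\cL$ on $T_k$, whose $W$-orbit determines $\tau$. We also regard $\cL$ as a sheaf on $B_-$.

Let $\AS$ be the Artin--Schreier sheaf of $\psi$. We shall repeatedly use the following \emph{stabilizer argument}: a $(\Ga,\AS)$-equivariant complex has zero stalk at every fixed point of $\Ga$. For example, the sheaf $\cL\boxtimes\phi^*\AS$ on $B_-U$ has a clean extension $\Delta$ to $G_k$, since every point outside $B_-U$ is fixed by a suitable subgroup $\Ga\subset U_-\times U$. For a complex $C$ on a space with an action map $m$ of $U$, put $\Av(C)=m_!(\phi^*\AS\boxtimes C)$. We let $U$ act on $G$ on the left.

\begin{proposition}\label{complex}
The complex $\Av(\Delta)[\dim G+N]$ is an irreducible perverse sheaf on $G_k$. The complex $\Av(\Delta)$ has an $\F$-form $\cB_\tau$ with trace function $\pm q^N\J_\tau$.
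\end{proposition}

\begin{proof}
Factor $m$ as the open immersion $U\times G\to G\times^{B_-}G$ followed by a proper map. On $UB_-\times G$, the pullback of $\phi^*\AS\boxtimes\Delta$ is $(\phi^*\AS\boxtimes\cL)\boxtimes\Delta$. Its first factor extends cleanly to $G$ by the stabilizer argument. So $m_!$ and $m_*$ agree on $\phi^*\AS\boxtimes\Delta$. As $m$ is affine, $\Av(\Delta)[\dim G+N]$ is perverse. It is also pure of weight $\dim G+N$ over any field $\F_Q$ over which $\cL$ is defined.

Over such a field its trace function is $\pm Q^N\J_{\tau_\chi}$, where $\chi$ is the trace function of $\cL$. By \eqref{basic} and \eqref{dim}, the sum of the squared absolute values of this function is $Q^{\dim G+N}(1+O(Q^{-1}))$. For a pure perverse sheaf of this weight, such an estimate over all finite extensions implies geometric irreducibility \cite[Theorem 1.7.2]{Katz}.

Let $\mathcal K$ be the direct image on $G_k$ of the sheaf $\cL(y^{-1}gy)$ on
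$\{(g,yB_-):y^{-1}gy\in B_-\}$.
By Lusztig \cite{Lus}, and by Shoji \cite[Theorem 5.5]{Sho} for arbitrary $p$ and $q$, the complex $\mathcal K$ has an $\F$-form with trace function $R_{T'}^\vartheta$. Put $\cB_\tau=\Av(\mathcal K)$. Its trace function is $\pm q^N\J_\tau$ by \eqref{basic}.

It remains to identify $\cB_\tau$ with $\Av(\Delta)$ over $k$. It is the compactly supported direct image of $\AS(\phi(u))\otimes\cL(y^{-1}u^{-1}gy)$ from the variety of triples $(g,u,yB_-)$ with $y^{-1}u^{-1}gy\in B_-$. If $yB_-$ is outside the open $U$-orbit, then $\phi$ is nontrivial on $U\cap yU_-y^{-1}$. Integrating $u$ over cosets of this group gives zero. On the open orbit we may take $y\in U$, and the substitution $u'=uy$ yields $\Av(\Delta)$.
\end{proof}

\section{Kloosterman sheaves}

\begin{assumption}\label{assume}
Until the last step of Section \ref{sec:proof}, $Z$ is a torus and $\Omega$ is identified with an $F$-stable subgroup of $A$ by a section, as in Lemma \ref{embed}.
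\end{assumption}

\subsection{Moduli of bundles}\label{sec:bun}
Consider $G$-bundles on $\mathbb P^1$ with a trivialization of the fiber at $0$ and a level structure at $\infty$ for the group $\ker(\phi\colon I^+\to\Ga)$. The group $\Omega$ acts on their moduli stack by regluing at $\infty$, and it permutes the components simply transitively. Let $\Bun$ be the quotient, a smooth stack over $\F$. It carries commuting actions of $G$ at $0$ and of $\Ga=I^+/\ker\phi$ at $\infty$.

The trivial bundles form an open substack $(G\times\Ga)/U$. If a complex $C$ on $G$ is right $(U,\phi^*\AS)$-equivariant, then $C\boxtimes\AS$ descends to this substack. Let $\tilde C$ be its extension by zero.

Suppose that $C$ has trace function $\J$, and that $\J$ has a central character. Extend this character to a character $\xi$ which is trivial on $\Omega^F$. The trace function of $\tilde C$ is the automorphic function $\varphi$ given by
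\begin{equation}\label{form}
\varphi(g)=\J\big(g_0(0)^{-1}\big)\Psi(g_\infty)\qquad\text{for }g\in\Omega^FI^+(\F)\times\prod_{v\neq\infty}G(\cO_v),
\end{equation}
and vanishing off the left $G(\F(t))$-translates of this set. A point $y\in G(K_x)/G(\cO_x)$ moves such a $g$ into the support of $\varphi$ exactly when $y$ is represented by some $\gamma\in\Gamma_x$. Multiplying on the left by $\gamma^{-1}$ shows that, on this set, the Hecke translate $\sum_yf_{V,x}(y)\varphi(gy)$ is given by \eqref{form} with $\sT_{V,x}\J$ in place of $\J$.

For the rest of this section we work over $k$. For a variety $S$, let $\mathcal D(S)$ be the category of complexes on $\Bun\times S$ which are $U_-$-equivariant and $(\Ga,\AS)$-equivariant.

\begin{lemma}\label{clean}
Every object of $\mathcal D(S)$ is a clean extension from the open subset $B_-\times\Ga\times S$. Restriction to $T\times S$ is an equivalence $\mathcal D(S)\cong D^b_c(T\times S)$.
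\end{lemma}

\begin{proof}
By the Birkhoff decomposition, each orbit of $U_-\times\Ga$ is represented by a loop $n$ normalizing $T$. The orbits outside $B_-\times\Ga$ are those for which $n$ has positive length in $X_*(T)\rtimes W$. Such an $n$ conjugates some simple affine root group into $\{g\in G(k[t]):g(0)\in U_-\}$. Now apply the stabilizer argument.
\end{proof}

Under this equivalence, $\tilde\Delta$ corresponds to $\cL$.

\subsection{Hecke functors}\label{sec:hk}
For $V\in\Rep(\hat G)$, let $H_V$ be the Hecke functor with kernel $\cS_V$, from complexes on $\Bun\times S$ to complexes on $\Bun\times S\times X$. We use the following standard properties; see \cite[\S\S2, 4]{HNY}.
\begin{itemize}
\item The functor $H_V$ preserves purity, and $H_V[1]$ commutes with Verdier duality up to a Tate twist. Its values are locally acyclic over $X$.
\item Composites $H_{V_1}\cdots H_{V_m}$ are equivariant under permutations of the factors, and restrict to $H_{V_1\otimes\cdots\otimes V_m}$ on the diagonal. We include the usual parity sign in the permutation maps, so that they match the symmetry of $\Rep(\hat G)$.
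\item These structures are compatible with Frobenius. By base change, they also commute with convolution by complexes on $G\times\Ga$.
\end{itemize}
In particular $H_V$ maps $\mathcal D(S)$ to $\mathcal D(S\times X)$. Under Lemma \ref{clean} it is the compactly supported convolution $C\mapsto C*K_V$ along $T$, where $K_V=H_V(\delta_1)$ is a complex on $T\times X$.

\begin{lemma}\label{exact}
The functor $C\mapsto C*K_V[1]$ preserves perversity and purity. For every Kummer sheaf $\cL$ there is an isomorphism
\[
\alpha_V\colon H_V(\cL)\cong\cL\boxtimes E_V(\cL),
\]
where $E_V(\cL)$ is a local system on $X$. It is pure of weight zero over a field of definition of $\cL$ and $V$.
\end{lemma}

\begin{proof}
We may assume that $V=V_\mu$. Let $Y$ be the variety of pairs $(a,\gamma)$, where $\gamma\in\Omega I^+$ is regular on $\mathbb A^1\setminus\{a\}$, maps to $\overline\Gr_\mu$ at $a$, and has $\gamma(0)\in B_-$. As in Lemma \ref{orbit}, $Y$ is affine and is open in $\overline\Gr_\mu\times X$. By Lemma \ref{clean}, $C*K_V$ is the compactly supported direct image of $C\boxtimes(\cS_V\otimes\phi^*\AS^{-1})$ along an affine map $T\times S\times Y\to T\times S\times X$. If $C$ is perverse, Artin's theorem puts $C*K_V[1]$ in nonnegative perverse degrees. Duality and the same statement for $\psi^{-1}$ show that it is perverse. Purity follows from cleanness.

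Since $\cL$ is multiplicative, $\cL*K_V=\cL\boxtimes E_V(\cL)$, where $E_V(\cL)$ is the compactly supported direct image of $\cL^{-1}\otimes K_V$ on $X$. This complex is lisse by local acyclicity, and it lies in degree zero by perversity.
\end{proof}

Up to the conventions for $\psi$, $\cL$ and $V$ versus their duals, the $E_V(\cL)$ are the Kloosterman sheaves of \cite{HNY}. We need one result about them, namely \cite[Theorem 1]{HNY} for the adjoint group: \emph{for trivial $\cL$, the sheaf $E_V(\cL)$ has rank $\dim V$, it is tame at $0$, and its monodromy there has the Jordan type of a regular unipotent element of $\hat G$ acting on $V$.}

\subsection{The commutativity constraint}
Write $E_V=E_V(\cL)$. Iterating $\alpha$ gives isomorphisms
\begin{equation}\label{iterate}
H_{V_1}\cdots H_{V_m}(\cL)\cong\cL\boxtimes E_{V_1}\boxtimes\cdots\boxtimes E_{V_m}.
\end{equation}
Restriction to the diagonal makes $V\mapsto E_V$ a monoidal functor. Under \eqref{iterate}, the permutation map $H_VH_{V'}\cong H_{V'}H_V$ becomes the flip composed with an automorphism $R_{V,V'}(\cL)$ of $E_V\boxtimes E_{V'}$. To descend the tensor structure to $\F$ we need to know this automorphism. Recall that $\Omega$ is the character group of $Z(\hat G)$.

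\begin{lemma}\label{scalar}
Let $\Pi$ be a group, and let $E$ be a $\Ql$-linear monoidal functor from $\Rep(\hat G)$ to semisimple representations of $\Pi$, with $\dim E(V)=\dim V$. Write the image under $E$ of the symmetry of $V\otimes V'$ as $\mathrm{flip}\circ R_{V,V'}$. Assume that
\begin{enumerate}
\item each $R_{V,V'}$ commutes with $\Pi\times\Pi$, and
\item some $\delta_0\in\Pi$ acts on each $E(V)$ with the Jordan type of a regular unipotent element acting on $V$.
\end{enumerate}
Then there is an alternating bicharacter $r$ of $\Omega$ such that $R_{V,V'}=r(\omega,\omega')$ whenever $V$ and $V'$ have central characters $\omega$ and $\omega'$.
\end{lemma}

\begin{proof}
Regard $\cO=\Ql[\hat G]$ as a commutative algebra in the ind-completion of $\Rep(\hat G)$, by right translation. Then
\[
\cA=E(\cO)=\bigoplus_\lambda E(V_\lambda)\otimes V_\lambda^*
\]
is an associative algebra on which $\hat G$ acts through left translation. It is isomorphic to $\cO$ as a $\hat G$-module. Let $\cZ$ be its center, and let $\cA=\bigoplus_\omega\cA_\omega$ be its grading by the class of $\lambda$.

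Let $\underline V$ be the vector space underlying $V$. The canonical isomorphism $V\otimes\cO\cong\underline V\otimes\cO$ gives an isomorphism of $\cA$-bimodules
\[
\iota_V\colon E(V)\otimes\cA\cong\underline V\otimes\cA,
\]
compatible with tensor products over $\cA$. The left action on the source is defined using $R_{\cO,V}$. By (1), for $\delta\in\Pi$ the operator $\delta\otimes1$ is a bimodule map. It is therefore given by a matrix $\varrho_V(\delta)$ with entries in $\cZ$. These matrices are functorial in $V$ and compatible with tensor products. They define a homomorphism $\varrho\colon\Pi\to\hat G(\cZ)$, and the action of $g\in\hat G$ on $\cZ$ carries $\varrho$ to $g^{-1}\varrho g$.

Since $\cZ$ has countable dimension, there is a homomorphism $y\colon\cZ\to\Ql$. Let $\varrho_y\colon\Pi\to\hat G$ be the specialization of $\varrho$. The image of $\Ql[\Pi]$ in $\mathrm{End}\,E(V)$ is a semisimple algebra, which $\varrho_V$ embeds in $\mathrm{End}(\underline V)\otimes\cZ$. The image of a nonzero idempotent has trace in $\cZ^{\hat G}=\Ql$. It thus has constant nonzero rank, and it survives specialization at $y$. So $\Ql[\Pi]$ has the same annihilator on $E(V)$ as on $V\circ\varrho_y$.

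It follows that the Zariski closure of $\varrho_y(\Pi)$ is reductive. Moreover $\varrho_y(\delta_0)$ is unipotent and has the same minimal polynomial on the adjoint representation as a regular unipotent element, so it is regular. The centralizer of $\varrho_y$ is then reductive and unipotent modulo $Z(\hat G)$. Hence it equals $Z(\hat G)$.

Choose finitely many elements of $\varrho_y(\Pi)$ which span the image of $\Ql[\Pi]$ in a faithful representation. They generate a group with reductive closure, so their simultaneous conjugacy class is closed \cite[Theorem 3.6]{Ric}. This class is isomorphic to $\hat G/Z(\hat G)$. Consequently the equivariant homomorphism
\[
\cZ\cap\cA_0\to\Ql[\hat G/Z(\hat G)],\qquad z\mapsto\big(g\mapsto y(gz)\big),
\]
is surjective. Comparing multiplicities shows that $\cA_0\subset\cZ$ and that the map is bijective.

Each $\cA_\omega$ is now an equivariant vector bundle on $\hat G/Z(\hat G)$, and it has rank one by its multiplicities. For nonzero $v\in E(V)\otimes E(V')$, multiplication in $\cA$ does not vanish on $v\otimes V^*\otimes V'^*$, since its values there are the coordinates of $\iota_{V\otimes V'}(v\otimes1)$. So the fiber of $\cA$ is a twisted group algebra of $\Omega$. Hence $bb'=r(\omega,\omega')b'b$ for $b\in\cA_\omega$ and $b'\in\cA_{\omega'}$, where $r$ is an alternating bicharacter. Commutativity of $\cO$ says that multiplication in $\cA$ is unchanged by $\mathrm{flip}\circ R_{\cO,\cO}$. It therefore vanishes on $v\otimes V^*\otimes V'^*$ for every $v$ in the image of $R_{V,V'}-r(\omega,\omega')$. That image must be zero.
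\end{proof}

\begin{proposition}\label{R}
There is an $F$-invariant alternating bicharacter $r$ of $\Omega$ such that $R_{V,V'}(\cL)=r(\omega,\omega')$ for all Kummer sheaves $\cL$ and all $V,V'$ with central characters $\omega,\omega'$.
\end{proposition}

\begin{proof}
For trivial $\cL$, apply Lemma \ref{scalar} to $\Pi=\pi_1(X_k)$. The $E_V$ are semisimple by purity. Condition (1) holds because $R_{V,V'}$ is defined on $X^2$, and the remaining hypotheses are the result quoted from \cite{HNY}. The bicharacter is $F$-invariant because the trivial sheaf is defined over $\F$.

In general, $R_{V,V'}(\cL)$ is obtained by convolving $\cL$ with one automorphism $R$ of $K_V*K_{V'}$. This automorphism compares the permutation of Hecke functors at $\delta_1$ with the commutativity of convolution on $T$. By Lemma \ref{exact}, $K_V*K_{V'}[2]$ is a semisimple perverse sheaf. So the image $C$ of $R-r(\omega,\omega')$ is a direct summand of $K_V*K_{V'}$.

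For each $\cL$, the complex $\cL*C$ is a summand of $\cL\boxtimes E_V\boxtimes E_{V'}$, hence a local system in degree zero. Its rank is the Euler characteristic $\chi_c(T,\cL^{-1}\otimes C_{(a,a')})$ at any point $(a,a')\in X^2$. Tensoring with a Kummer sheaf does not change Euler characteristics on a torus, by Deligne's theorem \cite{Ill}. The rank is zero for trivial $\cL$, so it is zero for every $\cL$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We construct $\Kl(\tau,\xi)$ and prove \eqref{eq:eigen}. Evaluating \eqref{eq:eigen} at the identity and using Propositions \ref{min} and \ref{qmin} then gives Theorem \ref{main}. We begin under Assumption \ref{assume}, with $\xi$ trivial on $\Omega^F$.

\subsection*{Step 1: Frobenius structure}
Let $\cL$ be attached to $\tau$ as in Section \ref{sec:complex}. Over $k$ we have $\tilde\cB_\tau\cong\Av(\tilde\Delta)$. Since $\Av$ commutes with Hecke functors, \eqref{iterate} gives
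\begin{equation}\label{Beigen}
H_{V_1}\cdots H_{V_m}(\tilde\cB_\tau)\cong\tilde\cB_\tau\boxtimes E_{V_1}\boxtimes\cdots\boxtimes E_{V_m},
\end{equation}
with the same monoidal structure and the same permutation maps. By the irreducibility in Proposition \ref{complex}, the functor $E\mapsto\tilde\cB_\tau\boxtimes E$ is fully faithful on local systems.

For $V\in\Rep(\LG)$, both $\tilde\cB_\tau$ and $H_V(\tilde\cB_\tau)$ are defined over $\F$. So $E_V$ has a unique Frobenius structure for which \eqref{Beigen} is equivariant when $m=1$. By iteration \eqref{Beigen} is equivariant for all $m$. By full faithfulness, so are the isomorphisms $E_{V\otimes V'}\cong E_V\otimes E_{V'}$.

Rescaling the Frobenius structure of $\cB_\tau$ does not change that of $E_V$. Over a finite extension, the former agrees up to a scalar with the structure on $\Av(\Delta)$. Hence $E_V$ is pure of weight zero by Lemma \ref{exact}.

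\subsection*{Step 2: Symmetry}
Let $\Lambda=\bigoplus_\omega\Lambda_\omega$ be the twisted group algebra of $\Omega$ with commutator $r^{-1}$. It is determined by its commutator, so $F$ lifts to an automorphism of $\Lambda$. After multiplying the lift by a character of $\Omega$, we may assume that it is the identity on $\Lambda_\omega$ for all $\omega\in\Omega^F$. It then has finite order. Indeed, if $F^j=1$ on $\Omega$, the $j$th power of the lift is an $F$-invariant character trivial on $\Omega^F$, and such a character has order dividing $j$.

Decompose $V=\bigoplus_\omega V^\omega$ under $Z(\hat G)$, and put
\[
E'_V=\bigoplus_\omega E_{V^\omega}\otimes\Lambda_\omega .
\]
By Proposition \ref{R}, $V\mapsto E'_V$ is a symmetric monoidal functor from $\Rep(\LG)$ to local systems of weight zero on $X/\F$. If $\hat G$ acts trivially on $V$, then $E'_V$ is geometrically constant and Frobenius acts by $\sigma$. This functor is the $\LG$-local system $\Kl(\tau,\xi)$.

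\subsection*{Step 3: Traces}
Let $x$ have geometric points $x_1,\dots,x_m$, permuted cyclically by Frobenius. Take all $V_i=V$ in \eqref{Beigen}, and tensor the summand of total class $\omega$ with $\Lambda_\omega$. The right side becomes $\tilde\cB_\tau\boxtimes(E'_V)^{\boxtimes m}$, compatibly with Frobenius and with permutations. For $g\in G(\F)$, take the trace of Frobenius composed with the cyclic permutation on the stalk at $(g,x_1,\dots,x_m)$.

On the right we get $\pm q^N\J_\tau(g)\Kl^V(\tau,\xi;x)$. On the left only the classes $\omega\in\Omega^F$ contribute, and Frobenius is trivial on their lines $\Lambda_\omega$. The Grothendieck trace formula gives the classical Hecke operator at $x$. Its kernel is the trace function of $\cS_V$ times the parity sign of an $m$-cycle, which is $f_{V,x}$. By Section \ref{sec:bun} the result is $\pm q^N(\sT_{V,x}\J_\tau)(g)$, with the same sign as on the right. This proves \eqref{eq:eigen}.

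\subsection*{Step 4: Other characters $\xi$}
This step applies to any $G$. Any other choice of $\xi$ is $\xi\eta$, with $\eta$ a finite order character of $\Omega^F$. An element of $\Gamma_x$ of class $\omega$ at $x_1$ has class $\omega+F\omega+\dots+F^{m-1}\omega$ at $\infty$. Extend $\bar\eta$ to a finite order character of $\Omega$, that is, to an element $z\in Z(\hat G)$. Twisting $\Kl(\tau,\xi)$ by the unramified cocycle which sends Frobenius to $z$ gives a local system satisfying \eqref{eq:eigen} for $\xi\eta$.

\subsection*{Step 5: General groups}
Choose $G\to G'$ as in Lemma \ref{embed}, and an irreducible representation $\tau'$ of $G'(\F)$ whose restriction contains $\tau$. Then $\tau'$ is generic and its Whittaker line lies in $\tau$, so $\J_{\tau'}$ restricts to $\J_\tau$. Push $\Kl(\tau',\xi')$ forward along ${}^LG'\to\LG$.

For $V\in\Rep(\LG)$, the sums \eqref{hecke} for $G$ and $G'$ have the same terms. Indeed, if $\gamma\in\Gamma'_x$ is in the support of $f_{V,x}$, then its classes at $x$ and $\infty$ lie in $\Omega$. Its image in the torus $G'/G$ is therefore constant. After multiplying by an element of $Z(G')(\F)$ we have $\gamma\in n_\mu I'^+$ with $n_\mu\in A(\F)$. The constant is then $1$, so $\gamma\in\Gamma_x$. This proves \eqref{eq:eigen} for the restriction of $\xi'$, and Step 4 gives it for all $\xi$. \qed

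\section{Non-minuscule parabolics}

\subsection{End of the proof of Theorem \ref{eigen}}
Assume that $Z$ is a torus. The Bessel functions with the given central character form a basis of common eigenvectors. So it suffices to show that the traces $\Kl^V(\tau,\xi;x)$ determine $\tau$. By Chebotarev's theorem they determine the traces of the inertia group at $0$ on all the $E_V(\cL)$. We show that these determine the $W$-orbit of $\cL$.

The question is geometric. After passing to $G'$ and extending $\F$, we may assume that $G$ is split, that Assumption \ref{assume} holds, and that $\tau=\tau_\chi$. The function $\varphi$ in \eqref{form} attached to $\J_\tau$ has a central character of finite order. It is a Hecke eigenform on $X$, by Step 3 applied at all points of $\Bun(\F)$. It is also cuspidal. Indeed, the gradients of the simple affine roots satisfy a linear relation with positive coefficients. So the loop group of the unipotent radical of any proper parabolic containing $T$ contains a simple affine root group, and $\psi\phi$ is nontrivial on that group.

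Let $\pi$ be an irreducible constituent of the representation generated by $\varphi$. The component $\pi_0$ has a vector on which an Iwahori subgroup acts by $\chi^{-1}$. By \cite{MP}, it is a subquotient of a principal series induced from an extension of $\chi^{-1}$.

V.~Lafforgue \cite{Laf} attaches to $\pi$ a global parameter whose Frobenius classes are the Satake parameters of $\pi$. It therefore has the same traces as $\Kl(\tau,\xi)$. By Genestier--Lafforgue \cite[Th\'eor\`eme 0.1]{GL}, its semisimplified restriction at $0$ depends only on $\pi_0$, is compatible with parabolic induction, and is given by class field theory for tori. On inertia it is thus conjugate to the homomorphism into $\hat T$ attached to $\chi^{-1}$. This description is compatible with $\hat G'\to\hat G$, and it determines the $W$-orbit of $\chi$. \qed

\subsection{Proof of Theorem \ref{sharp}}
Put $d=\langle2\rho,\mu\rangle$, and let $\zeta$ be a primitive $p$th root of unity. Recall that $\tau_1$ is the generic constituent of $\mathrm{Ind}_{B_-(\F)}^{G(\F)}1$. We need a congruence, which is related to the ordinarity results of \cite{XZ}.

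\begin{lemma}\label{unit}
The number $M=(-\sqrt q)^d\,\Kl^\mu(\tau_1,1;a)$ lies in $\mathbb Z[\zeta]$, and $M\equiv\pm1\pmod{1-\zeta}$.
\end{lemma}

\begin{proof}
The function $f=(-\sqrt q)^df_{V_\mu,a}$ takes integer values. It is left $U(\F)$-invariant, so in $(\sT_{V_\mu,a}\J_{\tau_1})(1)$ we may replace $\J_{\tau_1}$ by $v_1$. Hence $M\in\mathbb Z[\zeta]$, and $M$ is congruent to
\[
M_0=\sum_{\gamma\in\Gamma_a/Z(\F)U(\F),\ \gamma(0)\in B_-U}f(\gamma).
\]

By the Birkhoff decomposition, $G$-bundles on $\mathbb P^1_\F$ with reductions to $B_-$ at $0$ and to $B$ at $\infty$ are classified by $\tilde W^F$, where $\tilde W=X_*(T)\rtimes W$. Let $\mathrm{sgn}$ be the character of $\tilde W^F$ which is $-1$ on its simple reflections and $1$ on $\Omega^F$. Put $\Phi(w)=\mathrm{sgn}(w)q^{l(w)}$, with $l$ the length in $\tilde W$.

For a simple reflection $\varsigma$ of $\tilde W^F$, a coset of the corresponding parahoric at $\infty$ consists of $q^{l(\varsigma)}$ Iwahori cosets of some type $w$ and one of type $w\varsigma>w$. So $\Phi$ is, up to a scalar, the only right $\Omega^F$-invariant function with sum zero over all these parahoric cosets. The Hecke operator $f$ at $a$ preserves these conditions. Thus $\Phi$ is an eigenfunction of $f$, say with eigenvalue $\kappa$. Evaluating at $w=1$ gives $\kappa\equiv M_0\pmod q$.

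Now evaluate at $\nu(t)$, with $\nu$ rational and very dominant. Each point in the support of $f$ is represented by $\gamma=u\lambda(t-a)$, where $\lambda$ is rational, $u\in U(\F[t,(t-a)^{-1}])$ and $u(0)=1$. The modified bundle is given by $\gamma^{-1}\nu(t)$. It has type $\nu-\lambda$, because $\nu(t)^{-1}u\,\nu(t)\in I^+$. By the Satake isomorphism, the sum of $f$ over the points with a given $\lambda$ is $q^{\langle\rho,\mu+\lambda\rangle}\Tr(\sigma,V_\mu(\lambda))$, where $V_\mu(\lambda)$ is the weight space. Therefore
\[
\kappa=\sum_{\lambda\in X_*(T)^F}\mathrm{sgn}(\lambda)\,\Tr(\sigma,V_\mu(\lambda))\,q^{\langle\rho,\mu-\lambda\rangle}\equiv\pm1\pmod q.\qedhere
\]
\end{proof}

The number $q^{l(w)}\J_{\tau_1}(g)$ is an algebraic integer. Indeed, it is either zero or an eigenvalue of the double coset operator of $g$ on the Gelfand--Graev representation, and that operator has a matrix over $\mathbb Z[\zeta]$. The hypothesis for $\tau_1$ gives
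\[
M\overline M=q^{d-l(w)}\,\big|q^{l(w)}\J_{\tau_1}(g)\big|^2 .
\]
By Lemma \ref{unit}, it follows that $\J_{\tau_1}(g)\neq0$ and $l(w)\ge d$.

By \eqref{eq:eigen} and linearity, the hypothesis says that
$(\sT_{V_\mu,a}\J)(1)=c\,q^{l(w)/2}\J(g)$
for every $Z(\F)$-invariant bi-equivariant function $\J$. Apply this to the function which equals $\J_{\tau_1}$ on $Z(\F)U(\F)gU(\F)$ and vanishes elsewhere. We find $\gamma\in Y_\mu$ with $\gamma(0)\in B\dot wB$. Lemma \ref{orbit} now gives $\mu=\mu_0$ and $\gamma\in U\gamma_aU$, whence $w=w_P$. \qed

\section{Examples}

\subsection{Type $A_1$}
Let $G=\GL_2$ with its standard root coordinates, and let $\mu(t)=\mathrm{diag}(t,1)$, so that $\epsilon_\mu=1$. Let $\tau$ be the cuspidal representation attached to a regular character $\vartheta$ of $\F_{q^2}^\times$. Theorem \ref{main}(1), formula \eqref{basic} and the character table give the exotic Kloosterman sum
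\[
\Kl^\mu(\tau,\xi;a)=\overline{\xi(n_\mu)}\,q^{-1/2}\sum_{z^{q+1}=a}\vartheta(z)\,\psi(-z-z^q).
\]
Now take $\tau=\tau_1$ and put $S(a)=\sum_{bc=a}\psi(b+c)$. Theorem \ref{main}(2) reads
\[
S(a)^2-q=\sum_{y\in\F^\times}\psi(ay+2/y)\,S(y^{-2}),
\]
which can also be checked directly by a change of variables.

\subsection{Heisenberg parabolics}
Suppose that $G$ is not of type A, and let $P$ be the Heisenberg parabolic. Then $P$ is maximal, $\theta^\vee$ is its fundamental coweight, and $w_P=s_\theta$. Extend $u_{-\theta}$ to a homomorphism $\SL_2\to G$ for the root $\theta$, and let $n_\theta$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both $n_\theta$ and $\dot w_P$ preserve the pinning of $L$. So $Z(L)(\F)\dot w_P$ consists of the elements $z\,\theta^\vee(b)n_\theta$ with $z\in Z(\F)$ and $b\in\F^\times$.

We have $u_{-\theta}(1/b)=u_\theta(b)\,\theta^\vee(b)n_\theta\,u_\theta(b)$, and $\phi$ vanishes on $U_\theta$. Inverting Theorem \ref{main}(2) therefore gives, for every generic $\tau$,
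\begin{equation}\label{inverse}
\J_\tau\big(z\,\theta^\vee(b)n_\theta\big)=\xi(z)\,q^{1-h^\vee}\sum_{a\in\F^\times}\big(\psi(-a/b)-1\big)\,\Kl^{\theta^\vee}(\tau,\xi;a).
\end{equation}
Table \ref{tab} lists the data entering this formula. They are the same for split and non-split forms.

\begin{table}[htbp]
\centering
\caption{Heisenberg parabolics.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
Type of $G$ & Type of $L$ & $h^\vee$ & $\dim G/P$ & $\dim V_{\theta^\vee}$\\ \hline
$B_n$ & $A_1\times B_{n-2}$ & $2n-1$ & $4n-5$ & $2n^2-n-1$\\
$C_n$ & $C_{n-1}$ & $n+1$ & $2n-1$ & $2n+1$\\
$D_n$ & $A_1\times D_{n-2}$ & $2n-2$ & $4n-7$ & $2n^2-n$\\
$G_2$ & $A_1$ & $4$ & $5$ & $7$\\
$F_4$ & $C_3$ & $9$ & $15$ & $26$\\
$E_6$ & $A_5$ & $12$ & $21$ & $78$\\
$E_7$ & $D_6$ & $18$ & $33$ & $133$\\
$E_8$ & $E_7$ & $30$ & $57$ & $248$\\ \hline
\end{tabular}
\end{table}

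\end{document}
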